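\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\no{\noindent}
\def\mS{\mathcal{S}}
\def\tr{{\rm tr}}
\def\toL{\stackrel{{\cal L}}{\longrightarrow}}
\newcommand{\stm}[2]{\medskip\no{\bf #1} {\em #2}\medskip}
\newcommand{\hd}[1]{\medskip\no{\bf #1}\par\medskip\no\ignorespaces}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Wilks' Theorem for Empirical Likelihood With Public-Use Survey Data}

\bigskip
\hrule
{\small
\begin{quotation}
\no
Existing empirical likelihood ratio tests for public-use survey files have limits that depend on the sampling design. This paper builds the replication weights into the likelihood. The resulting tests of linear or nonlinear hypotheses have standard chi-square limits, the estimator is optimally weighted, and the estimating functions may be nonsmooth. An $F$ calibration covers bootstrap files with few replicates. We then let the number $r$ of equations grow. For stratified samples with $H$ strata and bounded directional moments of order $q\in(2,4]$, Wilks' theorem for a simple hypothesis holds when $r=o(H^{(q-2)/(q-1)})$, and this rate is sharp for every $q$. In particular, Owen's statistic for $n$ independent observations obeys Wilks' theorem for $r=o(n^{2/3})$ under fourth moments alone, and no higher moment assumption improves this rate.
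\end{quotation}}
\hrule
\bigskip

\setcounter{section}{1}\setcounter{equation}{0}
\hd{1. Introduction}
Owen (1988, 1990) found that a nonparametric likelihood ratio for a mean obeys Wilks' theorem. Qin and Lawless (1994) carried this over to estimating equations, where the method also yields an efficient estimator. Neither property is automatic under complex sampling. Survey versions were developed by Chen and Sitter (1999), Wu and Rao (2006) and Berger and De La Riva Torres (2016), and nonsmooth estimating functions were treated by Zhao, Haziza and Wu (2022) and Zhao and Wu (2023). These methods use design information, and their standard chi-square limits are tied to particular designs.

A public-use file replaces the design information with final weights and replication weights. Zhao, Rao and Wu (2020), hereafter ZRW, developed pseudo and sample empirical likelihood for such files, with a fixed number of smooth estimating equations. Their ratio statistics converge to weighted sums of chi-square variables, and the replicates are used afterwards to estimate the limit. Kim, Rao and Wang (2024) approximated similar limits for weighted likelihood ratio and quasi-score tests by the bootstrap.

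Even for $n$ independent and identically distributed observations, the number $r$ of equations that empirical likelihood can accommodate has been unsettled. Hjort, McKeague and Van Keilegom (2009) allowed $r=o(n^{1/3})$. Chen, Peng and Qin (2009) and Liu, Zou and Wang (2013) approached $n^{1/2}$ under high moments. The best rate known to us is $r=o\{(n/\log n)^{2/3}\}$, obtained by Shen and Xu (2026) for sub-Gaussian estimating functions. It falls just short of the rate $o(n^{2/3})$ of Portnoy (1988) for exponential families.

This article addresses both problems with one statistic, the replicate empirical likelihood of Section 2. Section 3 replaces the weighted limits of ZRW with standard ones, reduces their asymptotic variances in over-identified systems, and removes smoothness. Section 4 contains the main result, a Wilks theorem in growing dimension under a Lindeberg-type condition. Applied to Owen's statistic, it removes the logarithm from the rate of Shen and Xu, replaces sub-Gaussian tails with fourth moments, and gives the sharp rate under weaker moments. Section 5 offers additional remarks. Proofs are in the Appendix.

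\setcounter{section}{2}\setcounter{equation}{0}
\hd{2. Empirical Likelihood Based on Replication Weights}
Let $g_i(\theta)\in\mathbb R^r$ be the estimating function for unit $i$ of a population of size $N$, where $\theta\in\Theta\subset\mathbb R^p$ and $p\le r$. The parameter $\theta_N$ solves $\sum_{i=1}^Ng_i(\theta)=0$. For each unit of the sample $\mS$ the file gives a final weight $w_i$ and replication weights $w_i^{(1)},\dots,w_i^{(B)}$. Put $\hat U(\theta)=\sum_{\mS}w_ig_i(\theta)$ and $\hat U^{(b)}(\theta)=\sum_{\mS}w_i^{(b)}g_i(\theta)$. The variance of $\hat U$ is estimated by $\sum_bc_b(\hat U^{(b)}-\hat U)(\hat U^{(b)}-\hat U)'$ with known $c_b>0$; ZRW take $c_b=1/B$.

We tilt the final weights in the directions supplied by the replicates:
\[
w_i(t)=w_i+\sum_{b=1}^Bt_b\,c_b^{1/2}\bigl(w_i-w_i^{(b)}\bigr),\qquad t\in\mathbb R^B .
\]
A calibration equation satisfied by all columns of weights is satisfied by $w(t)$, whether or not the user knows it. For $m\ge1$ let $\psi_m(t)=\sqrt m\,t-m\log(1+t/\sqrt m)$ for $t>-\sqrt m$, and $\psi_m(t)=\infty$ otherwise. Let $\psi_\infty(t)=t^2/2$. The replicate empirical likelihood statistic is
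\begin{equation}
\ell(\theta)=\inf\Bigl\{2\sum_{b=1}^B\psi_m(t_b):\ \sum_{i\in\mS}w_i(t)g_i(\theta)=0\Bigr\}. \label{def}
\end{equation}
Using an integer $m$ amounts to entering each replicate $m$ times with coefficient $c_b/m$. We allow $m\in[1,\infty]$ to vary with $N$.

Two special cases are familiar. Suppose that $m=1$, $c_b=1$, and the $b$th replicate sets the weight of the $b$th unit to zero. Then $w_i(t)=w_i(1+t_i)$. Writing $1+t_i=\alpha|\mS|p_i$ with $\sum p_i=1$ shows that the best $\alpha$ is $1$. Hence $\ell$ is minus twice the sample empirical log-likelihood ratio of ZRW, and with equal weights it is exactly Owen's statistic. At the other end, $m=\infty$ gives the continuous updating criterion of Hansen, Heaton and Yaron (1996) with a replication variance. The construction is also related to jackknife empirical likelihood (Jing, Yuan and Zhou, 2009) and generalized empirical likelihood (Newey and Smith, 2004).

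Let $n\to\infty$ be the nominal sample size, and write
\[
X(\theta)=n^{1/2}N^{-1}\hat U(\theta),\qquad D_b(\theta)=(nc_b)^{1/2}N^{-1}\{\hat U(\theta)-\hat U^{(b)}(\theta)\}.
\]
Let $D(\theta)$ have rows $D_b(\theta)'$, and let $V(\theta)=D(\theta)'D(\theta)$. An omitted argument means $\theta_N$. The constraint in (\ref{def}) is $X+D't=0$, so $\ell$ is unchanged by nonsingular linear transformations of $g_i$ and does not depend on the scaling by $n$ and $N$. Put $L(\lambda)=2\lambda'X-2\sum_b\psi_m(\lambda'D_b)$. If $t$ is feasible, $s=D\lambda$ and all terms are finite, direct calculation gives
\begin{equation}
2\sum_b\psi_m(t_b)-L(\lambda)=2\sum_b\psi_m\bigl(t_b+s_b+t_bs_b/\sqrt m\bigr)\ge0. \label{gap}
\end{equation}
Thus $\ell\ge L(\lambda)$ for all $\lambda$, and likewise at every $\theta$. By convex duality $\ell=\sup_\lambda L(\lambda)$, which is the form used for computation.

\setcounter{section}{3}\setcounter{equation}{0}
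\hd{3. Inference With a Fixed Number of Estimating Equations}
{\bf 3.1 Basic assumptions}

\medskip\no
Probabilities refer to the sampling and replication mechanisms, along a sequence of fixed populations with $N\to\infty$. We use $C$ and $c$ for positive constants, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The first two assumptions are those of ZRW.

\stm{Assumption 1.}{$X\toL N(0,\Omega)$ with $\Omega$ positive definite.}

\stm{Assumption 2.}{$V\to\Omega$ in probability.}

Two further conditions control the statistic away from $\theta_N$. For population values $f=(f_1,\dots,f_N)$ write
\[
\mu(f)=\frac1N\sum_{i=1}^Nf_i,\qquad \hat\mu(f)=\frac1N\sum_{\mS}w_if_i,\qquad
\Delta_b(f)=\frac{(nc_b)^{1/2}}N\sum_{\mS}\bigl(w_i-w_i^{(b)}\bigr)f_i .
\]
Let $\mathbb G(f)=(n^{1/2}\{\hat\mu(f)-\mu(f)\},\Delta_1(f),\dots,\Delta_B(f))$ and $Q(f)=\|\mathbb G(f)\|^2+\hat\mu(f^2)$.

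\stm{Assumption 3.}{The final weights are nonnegative, and there are random variables $\kappa_N\ge1$ with $\kappa_N=O_p(1)$ such that: (i) $E\{Q(f)/\kappa_N\}\le\mu(f^2)$ for every nonrandom $f$; (ii) either the replication weights are nonnegative and $\sum_bc_b\le C$, or $\sum_b\Delta_b(f)^2\le\kappa_N\hat\mu(f^2)$ for all $f$.}

Part (i) is a bound on design effects and involves only second moments. It holds for $w_i=1/\pi_i$ with an unbiased replication variance whenever the inclusion probabilities satisfy $\pi_i\ge cn/N$ and $\sum_j|\pi_{ij}-\pi_i\pi_j|\le C\pi_i$. The random factor $\kappa_N$ leaves room for weight adjustments. The first alternative in (ii) describes the usual bootstrap and half-sample files. The second covers the stratified jackknife with bounded cluster sample sizes and weights of order $N/n$.

Let $G_N(\theta)=\mu\{g(\theta)\}$ and $\omega_i(\theta,d)=\sup\{\|g_i(\tilde\theta)-g_i(\theta)\|:\tilde\theta\in\Theta,\ \|\tilde\theta-\theta\|\le d\}$.

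\stm{Assumption 4.}{(i) $\Theta$ is compact and $\theta_N$ tends to an interior point $\theta_0$. Uniformly on bounded sets, $n^{1/2}G_N(\theta_N+n^{-1/2}\eta)\to\Gamma\eta$, where $\Gamma$ has rank $p$. Uniformly on $\Theta$, $\|G_N(\theta)\|\ge c\|\theta-\theta_N\|-o(n^{-1/2})$. (ii) $\mu(\sup_\theta\|g(\theta)\|^2)\le C$; $\mu\{\omega(\theta,d)\}\le Cd+o(n^{-1/2})$ uniformly in $\theta$ and $d$; and $\mu\{\omega(\theta_N,d_N)^2\}\to0$ whenever $d_N\to0$.}

Part (ii) is a finite population form of the conditions of Huber (1967). It permits the indicator functions that define quantiles and quantile regression.

\hd{3.2 Point estimation and general hypothesis tests}
Consider $H_0$: $R(\theta_N)=0$, where $R$ is $\mathbb R^k$-valued and continuously differentiable, and its Jacobian $\Phi$ at $\theta_0$ has rank $k\ge1$. Let $\ell_1$ and $\ell_0$ be the infima of $\ell$ over $\Theta$ and over $\{\theta\in\Theta:R(\theta)=0\}$. Let $\hat\theta$ satisfy $\ell(\hat\theta)\le\ell_1+o_p(1)$.

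\stm{Theorem 1.}{Suppose that Assumptions 1 and 2 hold and that $m^{-1/2}\max_b\|D_b\|=o_p(1)$; the last condition is automatic if $m\to\infty$. Then $\ell(\theta_N)\toL\chi^2(r)$. If Assumptions 3 and 4 also hold and $\Sigma=(\Gamma'\Omega^{-1}\Gamma)^{-1}$, then
\[
n^{1/2}(\hat\theta-\theta_N)\toL N(0,\Sigma),\qquad \ell_1\toL\chi^2(r-p),
\]
and, under $H_0$, $\ell_0-\ell_1\toL\chi^2(k)$. More generally, if $n^{1/2}R(\theta_N)\to\delta$, the limit of $\ell_0-\ell_1$ is noncentral $\chi^2(k)$ with noncentrality $\delta'(\Phi\Sigma\Phi')^{-1}\delta$.}

The tests require no estimate of $\Gamma$ and no eigenvalues. For $r>p$, the statistic $\ell_1$ provides a test of model specification, a problem that ZRW left open.

The two estimators of ZRW have asymptotic variances $V_j=M_j\Omega M_j'$, $j=1,2$. Here $M_j=(\Gamma'W_j^{-1}\Gamma)^{-1}\Gamma'W_j^{-1}$, and $W_1$ and $W_2$ are second moment matrices of the unit-level estimating functions. The argument of Hansen (1982) gives the following comparison.

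\stm{Corollary 1.}{With $M_0=\Sigma\Gamma'\Omega^{-1}$, we have $V_j-\Sigma=(M_j-M_0)\Omega(M_j-M_0)'$. Thus $\Sigma\preceq V_j$, with equality only if $M_j=M_0$.}

The gain can be arbitrarily large. If $\Gamma=(1,1)'$, $W_j=I_2$ and $\Omega={\rm diag}(1,\varepsilon)$, then $V_j=(1+\varepsilon)/4$ while $\Sigma=\varepsilon/(1+\varepsilon)$. A small $\varepsilon$ arises when the second equation is nearly determined by the calibration variables.

\hd{3.3 Bootstrap files with few replicates}
Assumption 2 fails for independent bootstrap columns when $B$ stays bounded. We replace it with the following condition, where $E^*$ is expectation given the sample.

\stm{Assumption 2B.}{$c_b=1/B$, and given the sample the columns of replication weights are independent and identically distributed. For $Z=B^{1/2}D_1$, the conditional law of $Z$ converges to $N(0,\Omega)$ and $E^*ZZ'\to\Omega$, both in probability.}

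\stm{Theorem 2.}{Suppose that Assumptions 1, 2B, 3 and 4 hold and $m\to\infty$. Let $B\ge r$ be any sequence, bounded or not, and put $\nu=B-r+p-k+1$. Under $H_0$,
\[
\sup_t\Bigl|P\Bigl(\frac\nu k\,\frac{\ell_0-\ell_1}{B+\ell_1}\le t\Bigr)-P\{F(k,\nu)\le t\}\Bigr|\longrightarrow0 .
\]}

The limit is that of the classical test for additional information (Rao, 1948). Hwang and Sun (2017) use a similar correction for time series.

\setcounter{section}{4}\setcounter{equation}{0}
\hd{4. Inference With a Growing Number of Estimating Equations}
We now let $r$ vary with $N$ and ask when
\begin{equation}
\sup_t\bigl|P\{\ell(\theta_N)\le t\}-P\{\chi^2(r)\le t\}\bigr|\longrightarrow0. \label{W}
\end{equation}
When $r=p$ and the sample equations have a root, $\ell(\theta_N)$ is the ratio statistic for a simple hypothesis. Assumptions 1--4 are not used in this section.

\hd{4.1 Stratified designs}
By invariance we may standardize $X$ to have variance $I_r$.

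\stm{Assumption 5.}{$X=\sum_{h=1}^HY_h$, and the rows of $D$ are partitioned into blocks $D_{(1)},\dots,D_{(H)}$. The pairs $\xi_h=(Y_h,D_{(h)})$ are independent, $EY_h=0$, and $\sum_hEY_hY_h'=\sum_hED_{(h)}'D_{(h)}=I_r$.}

This describes independently sampled strata, with replicates that each alter one stratum and give an unbiased variance estimator, as in the stratified jackknife. Sampling within strata is otherwise unrestricted. Owen's statistic is the case $m=1$, $H=n$, $D_{(h)}=Y_h'$. Define
\[
\tau_h^2=\|Y_h\|^2+\|D_{(h)}\|_F^2,\qquad \rho=\sum_{h=1}^HE\min(\tau_h^2,\tau_h^4).
\]

\stm{Theorem 3.}{Suppose that Assumption 5 holds, that $\rho=o(r^{1/2})$, and that
\begin{equation}
\sum_hE\bigl\{D_{(h)}'D_{(h)}\,1(\tau_h\le r^{-1/4})\bigr\}\succeq cI_r \label{hull}
\end{equation}
for all large $N$. Then, for any sequence $m\in[1,\infty]$,
\[
\ell(\theta_N)=\|X\|^2+O_p(\rho+\rho^{1/2}),
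\]
and (\ref{W}) holds.}

For fixed $r$, the condition $\rho\to0$ is Lindeberg's condition and implies (\ref{hull}). For growing $r$, condition (\ref{hull}) cannot simply be dropped. An indicator of a category with expected sample count one adds only $O(1)$ to $\rho$, yet Owen's statistic is infinite whenever that category is empty.

\stm{Corollary 2.}{Under Assumption 5, (\ref{W}) holds in each of the following cases.

\no (i) Each block has at most $C$ rows; for some $q\in(2,4]$, $E|v'Y_h|^q+E|v'D_b|^q\le CH^{-q/2}$ for all $h$, $b$ and unit vectors $v$; and $r=o(H^{(q-2)/(q-1)})$.

\no (ii) $\tau_h^2\le Cr/H$ for all $h$, and $r=o(H^{2/3})$.}

For Owen's statistic the moment condition in (i) is $\sup_{\|v\|=1}E|v'{\rm Var}(g)^{-1/2}g|^q\le C$. Third moments therefore suffice for $r=o(n^{1/2})$, and fourth moments for $r=o(n^{2/3})$. Part (ii) covers indicators of cells with comparable probabilities.

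\hd{4.2 Bootstrap replication weights}
Suppose that $c_b=1/B$ and that the replicates are independent and identically distributed given the sample, under any design. Let $V_*=E^*V$ be nonsingular, and put $x=V_*^{-1/2}X$ and $Z=B^{1/2}V_*^{-1/2}D_1$. Then $\|x\|^2$ is the quadratic statistic that infinitely many replicates would provide.

\stm{Theorem 4.}{Suppose that $\|x\|^2=O_p(r)$, $\sup_{\|v\|=1}E^*(v'Z)^6=O_p(1)$ and $m^{-1/2}E^*(x'Z)^3=O_p(r)$. If $r=o(B^{2/3})$, then
\[
\ell(\theta_N)=\|x\|^2+O_p(rB^{-1/2}+r^2B^{-1}).
\]
Hence (\ref{W}) holds whenever it holds with $\|x\|^2$ in place of $\ell(\theta_N)$.}

The third condition follows from the first two if $m\ge r$ or $Z$ is conditionally symmetric. Consider the bootstrap of Rao, Wu and Yue (1992), which redraws $n_h-1$ of the $n_h$ clusters in stratum $h$. There $v'Z$ is a sum of independent centred terms bounded by $2$, with total variance one, so the sixth moment condition always holds. Moreover, $\|x\|^2$ is the jackknife statistic with $m=\infty$, to which Theorem 3 applies. The rate in Theorem 4 is sharp, since for normal $Z$ and $m=\infty$ the statistic is $\|x\|^2B/\chi^2(B-r+1)$.

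\hd{4.3 Sharpness of the growth rates}
The rates in Corollary 2(i) cannot be improved, even for Owen's statistic.

\stm{Theorem 5.}{Let $\ell$ be Owen's statistic for $n$ independent and identically distributed vectors in $\mathbb R^r$ with mean zero.

\no (i) If the vectors are nonsingular normal and $r=o(n/\log n)$, then (\ref{W}) holds if and only if $r=o(n^{2/3})$.

\no (ii) If $q\in(2,4)$ and $r\asymp n^{(q-2)/(q-1)}$, there are distributions with bounded standardized directional moments of order $q$ for which (\ref{W}) fails.}

In both failures $\ell$ is too large. Since $\ell$ is lower semicontinuous in the data, the failures persist for with-replacement samples from finite populations that approximate these distributions closely enough.

\setcounter{section}{5}\setcounter{equation}{0}
\hd{5. Additional Remarks}
The choice $m=1$ retains the classical form of empirical likelihood, while a large $m$ places the fewest demands on the replicates. Outside the classical case the tilted weights $w_i(t)$ need not be positive. Assumption 3 is not among the stated hypotheses of ZRW, although the first conclusion of Theorem 1 does not use it.

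Section 4 concerns a fully specified parameter. We have not treated profiling over nuisance parameters in growing dimension, and Assumption 5 does not cover calibration across strata. Theorem 5 establishes sharpness for each moment class, not for each individual distribution. All results are asymptotic, and no numerical study is reported.

\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}
\hd{Appendix}
{\bf A.1 \ Lemmas}

\medskip\no
Put $\beta=2/(3\sqrt m)$. For $|s|\le1/2$ we have $2\psi_m(s)=s^2-\beta s^3+O(s^4)$, uniformly in $m$.

\stm{Lemma 1.}{Let $a\in\mathbb R^B$ and $e=D'a-X$. Suppose that $D'\epsilon=e$ and $s=D\lambda$, with $\|a\|_\infty\le1/4$, $\|\epsilon\|_\infty\le1/4$ and $\|s\|_\infty\le1/2$. Then both $\ell$ and $L(\lambda)$ equal
\[
\|a\|^2-2\lambda'e+\beta\sum_ba_b^3+O\Bigl(\sum_ba_b^4+\|\epsilon\|^2+\|s-a\|^2\Bigr),
\]
with an absolute implied constant.}

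\no{\em Proof.} Since $\lambda'X=a's-\lambda'e$,
\[
L(\lambda)=\|a\|^2-\|s-a\|^2-2\lambda'e+\beta\sum s_b^3+O\Bigl(\sum s_b^4\Bigr).
\]
Both $s_b^3-a_b^3$ and $s_b^4$ are $O\{a_b^4+(s_b-a_b)^2\}$, which proves the claim for $L(\lambda)$. The vector $t=\epsilon-a$ is feasible and $\|t\|_\infty\le1/2$. By (\ref{gap}), $0\le\ell-L(\lambda)\le C\sum\{(t_b+s_b)^2+t_b^2s_b^2\}$, and this is of the order of the stated remainder. \hfill$\Box$

\stm{Lemma 2.}{Under Assumptions 3 and 4(ii), for each coordinate of $g$,
\[
\sup_{\theta\in\Theta}\frac{\|\mathbb G\{g(\theta)-g(\theta_N)\}\|}{1+n^{1/2}\|\theta-\theta_N\|}=o_p(1).
\]}

\no{\em Proof.} We adapt the covering argument of Huber (1967). Suppose that $|f|\le\omega$. Then $|\hat\mu(f)-\mu(f)|\le\hat\mu(\omega)+\mu(\omega)$. Under the first alternative of Assumption 3(ii), $|\Delta_b(f)|\le2(nc_b)^{1/2}\hat\mu(\omega)+|\Delta_b(\omega)|$. Under the second, $\sum\Delta_b(f)^2\le\kappa_N\hat\mu(\omega^2)$. In either case
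\[
\|\mathbb G(f)\|\le C\kappa_N\{Q(\omega)^{1/2}+n^{1/2}\mu(\omega)\}.
\]
Fix $\varepsilon\in(0,1)$. For $j\ge0$, cover $\Theta_j=\{\theta\in\Theta:\|\theta-\theta_N\|\le2^jn^{-1/2}\}$ by at most $C_\varepsilon$ balls of radius $\varepsilon2^jn^{-1/2}$ with centres $\theta_{jl}\in\Theta_j$. Let $\omega_{jl}=\omega(\theta_{jl},\varepsilon2^jn^{-1/2})$, $f_{jl}=g(\theta_{jl})-g(\theta_N)$ and $T=\sum_{j,l}4^{-j}\{Q(f_{jl})+Q(\omega_{jl})\}$. Simultaneously for all $j$,
\[
2^{-j}\sup_{\Theta_j}\|\mathbb G\{g(\theta)-g(\theta_N)\}\|\le C\kappa_N\{T^{1/2}+\varepsilon+o(1)\}.
\]
Also $E(T/\kappa_N)\le CC_\varepsilon\sum_j4^{-j}\mu\{\omega(\theta_N,2^{j+1}n^{-1/2})^2\}\to0$ by dominated convergence. Each $\theta$ lies in some $\Theta_j$ with $2^j\le2(1+n^{1/2}\|\theta-\theta_N\|)$. Let $\varepsilon\to0$. \hfill$\Box$

\medskip
The next lemma is a standard inequality of Efron--Stein type.

\stm{Lemma 3.}{Let $\xi_1,\dots,\xi_H$ be independent, and let $E_h$ integrate over $\xi_h$ alone. Let $G_h$ and $G_h^k$ be square integrable vector functions of $\xi_1,\dots,\xi_H$, with $G_h^k$ free of $\xi_k$. Then
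\[
E\Bigl\|\sum_h(G_h-E_hG_h)\Bigr\|^2\le\sum_hE\|G_h\|^2+\sum_{h\ne k}E\|G_h-G_h^k\|^2 .
\]}

\no{\em Proof.} The operators $\Pi_h=1-E_h$ are commuting orthogonal projections. For $h\ne k$,
\[
E(\Pi_hG_h)'(\Pi_kG_k)=E(\Pi_kG_h)'(\Pi_hG_k)\le\tfrac12E\|\Pi_kG_h\|^2+\tfrac12E\|\Pi_hG_k\|^2,
\]
and $\Pi_kG_h=\Pi_k(G_h-G_h^k)$. \hfill$\Box$

\hd{A.2 \ Proof of Theorem 1 and Corollary 1}
When $V(\theta)$ is nonsingular, take $\lambda=V(\theta)^{-1}X(\theta)$ and $s=D(\theta)\lambda$. Then $t=-s$ is feasible and $\|s\|^2=\lambda'X(\theta)$. By (\ref{gap}), $2\|s\|^2-2\sum\psi_m(s_b)\le\ell(\theta)\le2\sum\psi_m(-s_b)$. Hence, if $\|s\|_\infty\le\sqrt m/2$,
\begin{equation}
\ell(\theta)=X(\theta)'V(\theta)^{-1}X(\theta)\,\{1+O(\|s\|_\infty/\sqrt m)\}. \label{quad}
\end{equation}
At $\theta_N$ this proves the first assertion. The condition on $m$ is automatic for $m\to\infty$ because $\max_b\|D_b\|^2\le\tr V$.

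Write $\eta=n^{1/2}(\theta-\theta_N)$. By Lemma 2, uniformly on $\Theta$,
\[
\|X(\theta)-X-n^{1/2}G_N(\theta)\|+\|D(\theta)-D\|_F=o_p(1)(1+\|\eta\|).
\]
Choosing $\lambda$ parallel to $X(\theta)$ with length $1/\{2(1+\|D(\theta)\|_F)\}$ gives
\[
\ell(\theta)\ge\frac{\|X(\theta)\|}{1+\|D(\theta)\|_F}-\frac12
\ge\frac{c\|\eta\|-O_p(1)-o_p(1)\|\eta\|}{O_p(1)+o_p(1)\|\eta\|}-\frac12 .
\]
Thus any random $\theta$ with $\ell(\theta)=O_p(1)$ has $\eta=O_p(1)$. Uniformly for bounded $\eta$, (\ref{quad}) gives
\begin{equation}
\ell(\theta)=(X+\Gamma\eta)'V^{-1}(X+\Gamma\eta)+o_p(1). \label{loc}
\end{equation}
The quadratic is minimized at $\hat\eta=-\hat\Sigma\Gamma'V^{-1}X$, where $\hat\Sigma=(\Gamma'V^{-1}\Gamma)^{-1}$. Therefore $n^{1/2}(\hat\theta-\theta_N)=\hat\eta+o_p(1)$, and $\ell_1$ is the minimum of the quadratic up to $o_p(1)$.

Next, $n^{1/2}R(\theta)\to\delta+\Phi\eta$ uniformly for bounded $\eta$. By the implicit function theorem, the null set in the $\eta$ scale converges on bounded sets to $\{\Phi\eta=-\delta\}$. Minimizing (\ref{loc}) over it gives
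\[
\ell_0-\ell_1=(\Phi\hat\eta+\delta)'(\Phi\hat\Sigma\Phi')^{-1}(\Phi\hat\eta+\delta)+o_p(1).
\]
The limits now follow from Assumptions 1 and 2. Corollary 1 follows from $M_j\Omega M_0'=M_0\Omega M_0'=\Sigma$.

\hd{A.3 \ Proof of Theorem 2}
By passing to subsequences, we may suppose that $B\to\infty$ or that $B$ is constant. In the first case, convergence of the conditional law and second moments of $Z$ gives uniform integrability. The weak law of large numbers then yields Assumption 2, and Theorem 1 applies.

In the second case, $X,B^{1/2}D_1,\dots,B^{1/2}D_B$ converge jointly to independent $N(0,\Omega)$ vectors. Thus $V$ and $V^{-1}$ are $O_p(1)$, and the expansions of A.2 remain valid. The minimum of the quadratic in (\ref{loc}) over a subspace $\mathcal M$ equals the same statistic computed from the projections of $X$ and the $D_b$ on $(\Gamma\mathcal M)^\perp$. After a linear change of coordinates, $(\ell_1,\ell_0)$ therefore converges to $(T_{r-p},T_{r-p+k})$. Here $T_j$ is $X'V^{-1}X$ computed from the first $j$ coordinates of $B+1$ independent standard normal vectors.

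Arrange these vectors as the rows of a matrix. Then $B/(B+T_j)$ is the squared distance from the first coordinate vector of $\mathbb R^{B+1}$ to the span of the first $j$ columns. By rotation invariance these distances are jointly distributed as $\sum_{l>j}\gamma_l^2/\sum_l\gamma_l^2$, with $\gamma_1,\dots,\gamma_{B+1}$ independent standard normal. Hence $(T_{j+k}-T_j)/(B+T_j)$ is a ratio of independent $\chi^2(k)$ and $\chi^2(B+1-j-k)$ variables. Take $j=r-p$.

\hd{A.4 \ Proof of Theorem 3 and Corollary 2}
We construct the three vectors of Lemma 1, without expanding the exact Lagrange multiplier. By passing to subsequences, we may suppose that $r$ is constant or $r\to\infty$.

Call stratum $h$ and its replicates light if $\tau_h\le1$, and heavy otherwise. Let $I_h=1(\tau_h\le1)$ and
\[
y_h=Y_hI_h-E(Y_hI_h),\quad x=\sum_hy_h,\quad x_h=x-y_h,\quad A_{(h)}=D_{(h)}I_h,\quad\alpha_h=\|A_{(h)}\|_F .
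\]
Let $A$ have blocks $A_{(h)}$ and rows $A_b'$. Put $\Lambda_h=Ey_hy_h'$ and $\Psi_h=EA_{(h)}'A_{(h)}$, with sums $\Lambda$ and $\Psi$. Then $\|y_h\|\le2$, $\alpha_h\le1$, $\Lambda\preceq I$ and $\Psi\preceq I$. The definition of $\rho$ gives
\begin{equation}
\sum_hE(\alpha_h^4+\|y_h\|^4)+E\|X-x\|^2+E\|D-A\|_F^2+\tr(I-\Lambda)+\tr(I-\Psi)\le C\rho. \label{basic}
\end{equation}
Let $z$ be any subsum of the $y_h$ and $M$ a nonrandom matrix. Rosenthal's and Minkowski's inequalities, and $\Lambda\preceq I$, give
\begin{equation}
E\|Mz\|^j\le C\|M\|_F^j\quad(1\le j\le6),\qquad \sum_kE\|My_k\|^2\le\|M\|_F^2. \label{mom}
\end{equation}
For any random scalars $\phi_b$, the Cauchy--Schwarz inequality and $\Psi\preceq I$ give
\begin{equation}
\Bigl\|E\sum_b\phi_bA_b\Bigr\|^2\le E\sum_b\phi_b^2 . \label{bes}
\end{equation}

Define $u,d\in\mathbb R^B$ by the blocks $u_{(h)}=A_{(h)}x_h$ and $d_{(h)}=A_{(h)}y_h$, so that $Ax=u+d$. Let $a_b$ be the point of $[-1/4,1/4]$ nearest to $u_b$. Then $|u_b-a_b|\le u_b^2$, and $a$ vanishes on the heavy replicates. Since $x_h$ is independent of $\xi_h$,
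\begin{equation}
E\Bigl(\sum_bu_b^4+\|u-a\|^2+\|d\|^2\Bigr)\le C\rho. \label{ud}
\end{equation}

\medskip\no{\em Step 1: the residual $e=A'a-X$ satisfies $E\|e\|^2\le C\rho$.}
Apply Lemma 3 to $G_h=A_{(h)}'a_{(h)}$, forming $G_h^k$ by deleting $y_k$ from $x_h$. We have $\|G_h\|\le\alpha_h\|A_{(h)}x_h\|$ and $\|G_h-G_h^k\|\le\alpha_h\|A_{(h)}y_k\|$. By (\ref{basic}) and (\ref{mom}), the bound in Lemma 3 is $O(\rho)$. Next,
\[
\sum_hE_hG_h-x=-(I-\Psi)x-\sum_h\Psi_hy_h-\sum_hE_h\{A_{(h)}'(u-a)_{(h)}\}.
\]
The first term has mean square at most $\tr(I-\Psi)$, and the second at most $4\sum(E\alpha_h^2)^2$. As in (\ref{bes}), the squared norm of the third is at most $\sum_hE_h\|(u-a)_{(h)}\|^2$. All three have mean square $O(\rho)$, and so does $X-x$.

\medskip\no{\em Step 2: the vector $\epsilon$.}
Let $S=\sum_hD_{(h)}'D_{(h)}1(\tau_h\le r^{-1/4})$, so that $ES\succeq cI$. We use the matrix Chernoff bound (Tropp, 2012, Theorem 1.1): a sum of independent nonnegative definite $r\times r$ matrices of norm at most $K$, with mean at least $cI$, is at least $cI/2$ except with probability $r\exp\{-c/(8K)\}$. Here $K=r^{-1/2}$, so this probability tends to zero if $r\to\infty$. For constant $r$, use instead $E\|S-ES\|_F^2\le\rho\to0$.

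On the event $S\succeq cI/2$, put $\epsilon_{(h)}=1(\tau_h\le r^{-1/4})D_{(h)}S^{-1}e$. Then $D'\epsilon=e$ and
\[
\|\epsilon\|^2\le C\|e\|^2=O_p(\rho),\qquad\|\epsilon\|_\infty\le Cr^{-1/4}\|e\|=o_p(1).
\]

\medskip\no{\em Step 3: the vector $\lambda$.}
The entries of $Dx$ need not be small, so $x$ must be corrected. Define the convex function
\[
\varphi(z)=\min\bigl\{\|\lambda-z\|^2+\|A(\lambda-z)\|^2+\|(D-A)\lambda\|^2:\ \|D\lambda\|_\infty\le1/2\bigr\}.
\]
We show that $E\varphi(x)\le C\rho$. The use of Gaussian measure to find a nearby point in an intersection of slabs is borrowed from discrepancy theory (Gluskin, 1989; Rothvoss, 2017). We need two facts about a standard normal vector $\gamma$.
\begin{itemize}
\item[(a)] If $\mathcal A$ is a symmetric convex set and $\mathcal B$ is a symmetric slab, then $P(\gamma\in\mathcal A\cap\mathcal B)\ge P(\gamma\in\mathcal A)P(\gamma\in\mathcal B)$ (Khatri, 1967; \v Sid\'ak, 1967).
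\item[(b)] If $\tilde\gamma$ has the law of $\gamma$ conditioned on $\mathcal A$, the two can be coupled so that $E\|\gamma-\tilde\gamma\|^2\le-2\log P(\gamma\in\mathcal A)$ (Talagrand, 1996).
\end{itemize}

Take an independent copy $\xi_h^*$ of each stratum. Stack the two copies to form $D^+$ and $A^+$, and let $\varphi^+\ge\varphi$ be the corresponding function. It is unchanged when any $\xi_h$ and $\xi_h^*$ are exchanged. Let $\varsigma_h$ be independent random signs, and let $\tilde Y$ have rows $(\pi/2)^{1/2}(y_h-y_h^*)'$. Applying Jensen's inequality first to $x^*$, and then to the $|\gamma_h|$, gives
\[
E\varphi(x)\le E\varphi^+(x-x^*)=E\varphi^+\Bigl\{\sum_h\varsigma_h(y_h-y_h^*)\Bigr\}\le E\varphi^+(\tilde Y'\gamma).
\]

Condition on both copies. Put $\sigma_b=\|\tilde YD_b^+\|$ and $\mathcal A=\{\gamma:\|D^+\tilde Y'\gamma\|_\infty\le1/2\}$. For all $\sigma>0$ we have $-\log P(|\sigma\gamma_1|\le1/2)\le C\min(\sigma^2,\sigma^4)$. Hence (a) gives
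\[
-\log P(\gamma\in\mathcal A)\le C\sum_b\min(\sigma_b^2,\sigma_b^4),\qquad E\tilde\gamma\tilde\gamma'\preceq I .
\]
Use the coupling (b) and the feasible point $\lambda=\tilde Y'\tilde\gamma$. Let $M=(I+A^{+\prime}A^+)^{1/2}\tilde Y'$. For any decomposition $M=M'_\circ+M'_\bullet$ into two matrices, which we abbreviate as $M=P_1+P_2$, the conditional expectation satisfies
\begin{equation}
E_\gamma\varphi^+(\tilde Y'\gamma)\le C\|P_1\|^2\sum_b\min(\sigma_b^2,\sigma_b^4)+8\|P_2\|_F^2+\sum_{b\ {\rm heavy}}\sigma_b^2. \label{rep}
\end{equation}

The rows of $\tilde Y$ are bounded and independent, and their second moment matrices sum to at most $\pi I$. Given both copies of the stratum containing $b$, we therefore have $E\sigma_b^2\le C\|D_b^+\|^2$ and $E\sigma_b^4\le C\|D_b^+\|^4$. Use the first bound for heavy replicates and the second for light ones. By (\ref{basic}), both sums in (\ref{rep}) have expectation $O(\rho)$.

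It remains to choose $P_1$ and $P_2$. Each of the two factors $J$ of $M$ satisfies $EJJ'\preceq4I$ and, by independence and (\ref{basic}), $E\|JJ'-EJJ'\|_F^2\le C\rho$. Write $J=J_1+J_2$, where $J_2$ is the part of the singular value decomposition with singular values $s_j>\sqrt8$. Weyl's inequality gives
\[
\|J_2\|_F^2\le\sum_{s_j^2>8}s_j^4\le4\sum_j(s_j^2-4)_+^2\le4\|JJ'-EJJ'\|_F^2 .
\]
Let $P_1$ be the product of the two bounded parts, so that $\|P_1\|\le8$. The remainder $P_2$ is a sum of three products. Two contain a bounded factor, and the third is controlled by $\|FG\|_F^2\le\|F'F\|_F\|GG'\|_F$. Thus $E\|P_2\|_F^2\le C\rho$, and $E\varphi(x)\le C\rho$ follows.

Let $\lambda$ attain $\varphi(x)$ and put $s=D\lambda$. Since $s-a=A(\lambda-x)+(D-A)\lambda+d+(u-a)$,
\[
\|s\|_\infty\le1/2,\qquad\|\lambda-x\|^2+\|s-a\|^2=O_p(\rho).
\]

\medskip\no{\em Step 4: the expansion.}
We have $\lambda'e=x'e+O_p(\rho)$, $x'e=(u+d)'a-x'X$ and $|u_b^3-a_b^3|\le3u_b^4$. Lemma 1 and (\ref{ud}) now give
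\begin{equation}
\ell=2x'X-F+O_p(\rho),\qquad F=\|u\|^2+2d'u-\beta\sum_bu_b^3 . \label{F}
\end{equation}
Write $F=\sum_hf_h(\xi_h,x_h)$, where
\[
f_h(\xi_h,z)=\|A_{(h)}z\|^2+2d_{(h)}'A_{(h)}z-\beta\sum_{b\ {\rm in\ block}\ h}(A_b'z)^3 ,
\]
and let $\bar f_h(z)=Ef_h(\xi_h,z)$ for nonrandom $z$. If $z$ is a subsum independent of $\xi_h$, then $Ef_h(\xi_h,z)^2\le CE\alpha_h^4$ by (\ref{mom}). For $\|y\|\le2$,
\[
|f_h(\xi_h,z+y)-f_h(\xi_h,z)|\le C\|A_{(h)}y\|\bigl(\alpha_h+\|A_{(h)}z\|+\|A_{(h)}z\|^2\bigr).
\]
Apply Lemma 3 to $G_h=f_h(\xi_h,x_h)-\bar f_h(x)$, again forming $G_h^k$ by deleting $y_k$. The term $\bar f_h(x)$ obeys the same mean square bounds, by Jensen's inequality with an independent copy of $\xi_h$. By (\ref{mom}), the bound in Lemma 3 is $O(\rho)$.

In $E_hG_h=\bar f_h(x_h)-E_h\bar f_h(x_h+y_h)$, the term linear in $y_h$ has mean zero. The other terms give $E|E_hG_h|\le CE\alpha_h^2\,E\|y_h\|^2$, which sums to $O(\rho)$. Therefore
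\[
F=x'\Psi x+2\zeta'x-\beta K(x,x,x)+O_p(\rho+\rho^{1/2}),
\]
where $\zeta=EA'd$ and $K=E\sum_bA_b^{\otimes3}$. By (\ref{basic}), $x'\Psi x=\|x\|^2+O_p(\rho)$. By (\ref{bes}), $E(\zeta'x)^2\le\|\zeta\|^2\le C\rho$.

For the cubic term, let $W_h$ be the vector $K(y_h,y_h,\cdot)$. Apply (\ref{bes}) with $\phi_b=A_{bj}A_{bl}$, with $\phi_b=(A_b'y)^2$ for fixed $y$, and with $\phi_b=A_b'\Lambda A_b$. This gives
\[
\|K\|_F^2+\sum_hE\|W_h\|^2+\Bigl\|\sum_hEW_h\Bigr\|^2\le CE\sum_b\|A_b\|^4\le C\rho .
\]
In the same way, $K_y=E\sum_hy_h^{\otimes3}$ satisfies $\|K_y\|_F^2\le C\rho$. Now
\[
K(x,x,x)=\sum_{h,j,k\ {\rm distinct}}K(y_h,y_j,y_k)+3\sum_{h\ne k}W_h'y_k+\sum_hW_h'y_h .
\]
By orthogonality, the first sum has mean square at most $6\|K\|_F^2$. The second sum equals
\[
\sum_{h\ne k}(W_h-EW_h)'y_k+\Bigl(\sum_hEW_h\Bigr)'x-\sum_h(EW_h)'y_h,
\]
and each part has mean square $O(\rho)$. The third sum has variance $O(\rho)$ and mean $\langle K,K_y\rangle=O(\rho)$.

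Thus $F=\|x\|^2+O_p(\rho+\rho^{1/2})$. Since $2x'X-\|x\|^2=\|X\|^2-\|X-x\|^2$, (\ref{F}) gives the expansion in the theorem.

\medskip\no{\em Step 5: the limit.}
For constant $r$, the Lindeberg theorem gives $X\toL N(0,I_r)$, and (\ref{W}) follows. Let $r\to\infty$. In $x'(X-x)=\sum_{h,k}y_h'(Y_k-y_k)$, the terms with $h\ne k$ together have mean square $O(\rho)$. Those with $h=k$ have total absolute mean at most $4\sum E\tau_h(1-I_h)\le4\rho$. Hence $\ell=\|x\|^2+o_p(r^{1/2})$.

By (\ref{basic}), $\sum\|y_h\|^2=r+o_p(r^{1/2})$. The rest of $\|x\|^2$ is the sum of the martingale differences $2y_h'\sum_{j<h}y_j$. By (\ref{mom}), their fourth moments sum to $O(\rho)=o(r^2)$. Their conditional variances sum to $4\sum_{j,k}y_j'T_{\max(j,k)}y_k$, where $T_j=\sum_{h>j}\Lambda_h\preceq I$. This sum has mean $2\tr\Lambda^2-2\sum\tr\Lambda_h^2=2r+O(\rho)$ and variance $O(r+\rho)$. The martingale central limit theorem (Hall and Heyde, 1980, Chapter 3) gives $(\ell-r)/(2r)^{1/2}\toL N(0,1)$, which is equivalent to (\ref{W}).

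\medskip\no{\em Proof of Corollary 2.}
In case (i), Minkowski's inequality gives $E\tau_h^q\le C(r/H)^{q/2}$. Hence $\rho/r^{1/2}\le C(r^{q-1}/H^{q-2})^{1/2}\to0$. By H\"older's and Markov's inequalities, for unit $v$,
\[
\sum_hE\{\|D_{(h)}v\|^21(\tau_h>r^{-1/4})\}\le C\max_hP(\tau_h>r^{-1/4})^{1-2/q}\le C(r^{3/2}/H)^{1-2/q}\to0 .
\]
This proves (\ref{hull}). In case (ii), $\rho\le Cr^2/H=o(r^{1/2})$, and eventually $\tau_h\le r^{-1/4}$ for all $h$.

\hd{A.5 \ Proof of Theorem 4}
Condition on the sample and standardize by $V_*$, so that $X=x$. In Lemma 1 take $\lambda=x$ and $a=s=Dx$. Then $e=(V-I)x$ and $\|a\|^2-2x'e=\|x\|^2-x'e$. Independence and the moment conditions give
\[
E^*\sum a_b^6=O_p(r^3/B^2),\qquad E^*\Bigl\{\sum a_b^4+\|e\|^2+(x'e)^2\Bigr\}=O_p(r^2/B).
\]
In particular $\|a\|_\infty=o_p(1)$, and
\[
\beta\sum a_b^3=\beta B^{-1/2}E^*(x'Z)^3+O_p(r^{3/2}/B)=O_p(rB^{-1/2}+r^2B^{-1}).
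\]
Treat each replicate as a block with $\tau_b=\|D_b\|$. The proof of Corollary 2(i) verifies (\ref{hull}), and Step 2 supplies $\epsilon$ with $\|\epsilon\|^2=O_p(r^2/B)$ and $\|\epsilon\|_\infty=o_p(1)$. Lemma 1 gives the expansion, whose remainder is $o_p(r^{1/2})$.

\hd{A.6 \ Proof of Theorem 5}
For Owen's statistic, $L(\lambda)=2\sum_i\log(1+\lambda'g_i)$ after rescaling $\lambda$.

\medskip\no{\em Part (i).} Sufficiency follows from Corollary 2. For necessity, take $g_i\sim N(0,I_r)$ and pass to a subsequence on which $r^2/n\ge cr^{1/2}$. Let $S$ be the centred matrix of sums of squares and products. Put $\lambda=S^{-1}\sum g_i$ and $T=\lambda'\sum g_i$. Normal theory gives $T=n\chi^2(r)/\chi^2(n-r)$, so that $T=\chi^2(r)+\{1+o_p(1)\}r^2/n$.

By rotation invariance, $z_i=\lambda'g_i=T/n+T^{1/2}v_i$, where $v$ is uniform on the unit vectors of $\mathbb R^n$ with $\sum v_i=0$. We have $\max|v_i|=O_p\{(\log n/n)^{1/2}\}$, $\sum v_i^3=O_p(1/n)$ and $n\sum v_i^4\to3$ in probability. Thus $\max|z_i|=o_p(1)$, $\sum z_i=T$ and $\sum z_i^2=T+T^2/n$. Both $\sum z_i^3$ and $\sum z_i^4$ equal $\{3+o_p(1)\}T^2/n$. Expanding the logarithm gives
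\[
\ell\ge T+\{-1+2-\tfrac32+o_p(1)\}T^2/n=\chi^2(r)+\{\tfrac12+o_p(1)\}r^2/n ,
\]
which contradicts (\ref{W}).

\medskip\no{\em Part (ii).} Let $\gamma_i\sim N(0,I_r)$ be independent and put $K=e^{10}$. Independently of $\gamma_i$, set $g_i=(Kn/r)^{1/2}\gamma_i$ with probability $r^{1/2}/n$, and $g_i=\gamma_i$ otherwise. The variance is $\{1+o(1)\}I_r$. For unit $v$,
\[
E|v'g_i|^q\le C\{1+(n^{q-2}/r^{q-1})^{1/2}\}\le C .
\]
Let $\mathcal J$ index the inflated observations. Its size is $J=r^{1/2}\{1+o_p(1)\}$. Condition on $\mathcal J$ and on these observations, and let $\Pi$ project onto the orthogonal complement of their span.

Since $r=o(n^{2/3})$, Theorem 3 applies to the normal vectors $\Pi g_i$, $i\notin\mathcal J$. Its proof and Lemma 1 provide a vector $\lambda_0$ in the range of $\Pi$, depending only on these vectors, such that $|\lambda_0'g_i|\le1/2$ for all $i$ and
\[
\{L(\lambda_0)-r+J\}/(2r)^{1/2}\toL N(0,1).
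\]
Put $\lambda_1=(nr)^{-1/2}\sum_{j\in\mathcal J}\gamma_j$. Normal tail bounds give $n\|\lambda_1\|^2=J\{1+o_p(1)\}$ and $\lambda_1'g_j=K^{1/2}+o_p(1)$ uniformly over $j\in\mathcal J$.

For $i\notin\mathcal J$ let $z_i=\lambda_1'g_i/(1+\lambda_0'g_i)$. Given also the $\Pi g_i$, these are independent centred normal variables with variances at most $4\|\lambda_1\|^2$. Hence $\max|z_i|=o_p(1)$, $\sum z_i=O_p(J^{1/2})$ and $\sum z_i^2\le4J\{1+o_p(1)\}$. Using $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we obtain
\[
\ell\ge L(\lambda_0+\lambda_1)\ge L(\lambda_0)+J\log K-8J+o_p(J)=\{L(\lambda_0)+J\}+r^{1/2}+o_p(r^{1/2}).
\]
Thus $(\ell-r)/(2r)^{1/2}$ is bounded below by a variable that converges to $N(2^{-1/2},1)$, and (\ref{W}) fails.

\hd{References}
\begingroup\small\parindent0pt\parskip2pt\everypar{\hangindent1em}
Berger, Y. G. and De La Riva Torres, O. (2016). Empirical likelihood confidence intervals for complex sampling designs. {\em J. R. Statist. Soc. B}, {\bf 78}, 319--341.

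Chen, J. and Sitter, R. R. (1999). A pseudo empirical likelihood approach to the effective use of auxiliary information in complex surveys. {\em Statist. Sinica}, {\bf 9}, 385--406.

Chen, S. X., Peng, L. and Qin, Y.-L. (2009). Effects of data dimension on empirical likelihood. {\em Biometrika}, {\bf 96}, 711--722.

Gluskin, E. D. (1989). Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. {\em Math. USSR Sbornik}, {\bf 64}, 85--96.

Hall, P. and Heyde, C. C. (1980). {\em Martingale Limit Theory and Its Application}. Academic Press.

Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. {\em Econometrica}, {\bf 50}, 1029--1054.

Hansen, L. P., Heaton, J. and Yaron, A. (1996). Finite-sample properties of some alternative GMM estimators. {\em J. Bus. Econom. Statist.}, {\bf 14}, 262--280.

Hjort, N. L., McKeague, I. W. and Van Keilegom, I. (2009). Extending the scope of empirical likelihood. {\em Ann. Statist.}, {\bf 37}, 1079--1111.

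Huber, P. J. (1967). The behavior of maximum likelihood estimates under nonstandard conditions. {\em Proc. Fifth Berkeley Symp.}, {\bf 1}, 221--233.

Hwang, J. and Sun, Y. (2017). Asymptotic $F$ and $t$ tests in an efficient GMM setting. {\em J. Econometrics}, {\bf 198}, 277--295.

Jing, B.-Y., Yuan, J. and Zhou, W. (2009). Jackknife empirical likelihood. {\em J. Amer. Statist. Assoc.}, {\bf 104}, 1224--1232.

Khatri, C. G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. {\em Ann. Math. Statist.}, {\bf 38}, 1853--1867.

Kim, J. K., Rao, J. N. K. and Wang, Z. (2024). Hypotheses testing from complex survey data using bootstrap weights: a unified approach. {\em J. Amer. Statist. Assoc.}, {\bf 119}; arXiv:1902.08944.

Liu, Y., Zou, C. and Wang, Z. (2013). Calibration of the empirical likelihood for high-dimensional data. {\em Ann. Inst. Statist. Math.}, {\bf 65}, 529--550.

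Newey, W. K. and Smith, R. J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. {\em Econometrica}, {\bf 72}, 219--255.

Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. {\em Biometrika}, {\bf 75}, 237--249.

Owen, A. B. (1990). Empirical likelihood ratio confidence regions. {\em Ann. Statist.}, {\bf 18}, 90--120.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. {\em Ann. Statist.}, {\bf 16}, 356--366.

Qin, J. and Lawless, J. F. (1994). Empirical likelihood and general estimating equations. {\em Ann. Statist.}, {\bf 22}, 300--325.

Rao, C. R. (1948). Tests of significance in multivariate analysis. {\em Biometrika}, {\bf 35}, 58--79.

Rao, J. N. K., Wu, C. F. J. and Yue, K. (1992). Some recent work on resampling methods for complex surveys. {\em Survey Methodology}, {\bf 18}, 209--217.

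Rothvoss, T. (2017). Constructive discrepancy minimization for convex sets. {\em SIAM J. Comput.}, {\bf 46}, 224--234.

Shen, X. and Xu, L. (2026). An improved dimensional growth rate for empirical likelihood. arXiv:2612.22418.

\v Sid\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. {\em J. Amer. Statist. Assoc.}, {\bf 62}, 626--633.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. {\em Geom. Funct. Anal.}, {\bf 6}, 587--600.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. {\em Found. Comput. Math.}, {\bf 12}, 389--434.

Wu, C. and Rao, J. N. K. (2006). Pseudo-empirical likelihood ratio confidence intervals for complex surveys. {\em Canad. J. Statist.}, {\bf 34}, 359--375.

Zhao, P., Haziza, D. and Wu, C. (2022). Sample empirical likelihood and the design-based oracle variable selection theory. {\em Statist. Sinica}, {\bf 32}, 435--457.

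Zhao, P., Rao, J. N. K. and Wu, C. (2020). Empirical likelihood inference with public-use survey data. arXiv:2005.12172.

Zhao, P. and Wu, C. (2023). Augmented two-step estimating equations with nuisance functionals and complex survey data. arXiv:2302.08076.
\par\endgroup

\end{document}
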